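\documentclass[11pt]{amsart}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\AG}{A_\Gamma}
\newcommand{\SG}{\Sigma_\Gamma}
\newcommand{\OG}{\mathcal O_\Gamma}
\newcommand{\Sa}{\mathbb S}
\newcommand{\WP}{\mathcal P}
\newcommand{\WQ}{\mathcal Q}
\newcommand{\cq}{\mathbf q}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}

\title{A product decomposition of outer space for RAAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

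\begin{document}

\begin{abstract}
Bregman, Charney and Vogtmann proved that their outer space $\OG$ for a
right-angled Artin group $\AG$ is finite-dimensional and contractible, and that
$\Out(\AG)$ acts on it with finite point stabilizers. We give a short proof by
writing down a homeomorphism $\SG\times\R^\nu\to\OG$, where $\SG$ is the untwisted
outer space of Charney, Stambaugh and Vogtmann. For a free abelian group this is
the Iwasawa decomposition of the space of marked flat tori.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The space of marked flat $n$-tori is contractible for an elementary reason.
Completing squares writes a positive definite quadratic form uniquely as
\[
\sum_j\Big(\ell_j\,dx_j+\sum_{i<j}t_{ij}\,\ell_i\,dx_i\Big)^2,
\qquad \ell_j>0,\quad t_{ij}\in\R,
\]
so the space of all tori is the product of the space of rectangular tori with a
Euclidean space. Contractibility of the analogous space of marked metric graphs is
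a theorem of Culler and Vogtmann \cite{CV}. The groups $\GL(n,\Z)$ and $\Out(F_n)$
acting on these two spaces are the extreme cases of $\Out(\AG)$, where $\AG$ is the
right-angled Artin group (RAAG) of a finite graph $\G$.

An outer space for two-dimensional RAAGs was introduced by Charney, Crisp and
Vogtmann \cite{CCV}. For arbitrary $\G$, Charney, Stambaugh and Vogtmann \cite{CSV}
built a contractible space $\SG$ of marked cube complexes with rectangular cubes.
Only the untwisted subgroup of $\Out(\AG)$ acts on it. Bregman, Charney and Vogtmann
\cite{BCV} obtained a space $\OG$ with an action of the whole group by letting the
cubes skew, admitting all markings, and remembering only the metric. Their main
result is the following.

\begin{theorem}[\cite{BCV}]\label{thm:main}
For every finite graph $\G$, the space $\OG$ is finite-dimensional and contractible,
and every point of $\OG$ has finite stabilizer in $\Out(\AG)$.
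\end{theorem}

In this paper we show that the passage from $\SG$ to $\OG$ is again a matter of
completing squares. Let $\nu$ be the number of edges of $\G$ whose endpoints have
nested (possibly equal) stars.

\begin{theorem}\label{thm:product}
The space $\OG$ is homeomorphic to $\SG\times\R^\nu$.
\end{theorem}

The idea is visible for $F_n\times\Z$. There a point of $\OG$ is a flat circle bundle
over a metric graph. Cutting it into parallelograms means distributing its holonomy
over the edges of the graph. This can be done in many ways, but exactly one of them
is a harmonic $1$-form. In general we attach to each point of $\SG$ a $1$-form
$\omega_v$ for each vertex $v$ of $\G$, and use these in place of the forms
$\ell_i\,dx_i$ above. This defines a map $\Phi\colon\SG\times\R^\nu\to\OG$.
Surjectivity comes from solving a block triangular linear system and cutting the
complex along the solution. Injectivity comes from the fact that a geodesic which
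crosses a convex hyperplane diverges from it. The same fact shows that $\Phi^{-1}$
is continuous.

The proof in \cite{BCV} passes through a larger space $\mathcal T_\G$ of all skewed
complexes with untwisted markings. It retracts $\mathcal T_\G$ to $\SG$, proves that
$\mathcal T_\G\to\OG$ is onto by realizing twists one at a time and commuting them
past other automorphisms, determines the fibers by an analysis of branch loci, and
then lifts homotopies. None of these steps is needed here, nor is the study of
isometry groups in \cite{Breg}. Like \cite{BCV}, we start from the construction and
contractibility of $\SG$ in \cite{CSV}. We also use the known generators of
$\Out(\AG)$ and of its Torelli subgroup.

We quote only definitions from \cite{BCV}, but several ideas come from there: the
distinction between twist-dominant and twist-minimal vertices, the use of
Gram--Schmidt in a skewed cube \cite[\S5.3]{BCV}, the construction of new partitions
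from the order of branches along an axis \cite[\S7.2]{BCV}, and the principle that
the marked metric determines the twist-minimal hyperplanes \cite[\S7.3]{BCV}. Most of
Lemmas~\ref{lem:basics}, \ref{lem:markings} and \ref{lem:geometry} also have
counterparts there. For graphs, the $\omega_v$ are the classical harmonic forms that
define the Jacobian torus \cite{KS}. Euclidean coordinates for skewing already occur
in \cite{CCV}, and Day's factorization of an automorphism into short-range and
long-range parts \cite{DayPeak} is an algebraic relative of
Theorem~\ref{thm:product}.

Section~\ref{sec:prelim} contains the definitions and the results we quote.
Sections~\ref{sec:blowups}, \ref{sec:markings} and \ref{sec:metrics} treat the
combinatorics, markings and metrics of a single complex. In Section~\ref{sec:OG} we
define $\Phi$ and prove both theorems.

\section{Preliminaries}\label{sec:prelim}

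\subsection{Graph terminology}
Let $V$ be the vertex set of $\G$. We regard links and stars as subsets of $V$.
Write $u\le_f v$ if $\lk(u)\subseteq\lk(v)$ and $u\le_t v$ if
$\st(u)\subseteq\st(v)$. Write $u\le v$ if either holds, that is, if
$\lk(u)\subseteq\st(v)$. A \emph{class} is an equivalence class of the preorder
$\le$. The set
\[
\lk^+(v)=\{w\ne v: v\le_t w\}=\{w\in\lk(v):\lk(v)\subseteq\st(w)\}
\]
depends only on $\lk(v)$. A vertex is (twist-)\emph{dominant} if it lies in some
$\lk^+(u)$, and (twist-)\emph{minimal} otherwise. We have:
\begin{equation}\label{eq:dom}
\text{if $w$ is dominant and $w\le_f v$, then $v=w$.}
\end{equation}
Indeed, if $w\in\lk^+(u)$ then $u\in\lk(w)\subseteq\lk(v)$, so
$v\in\st(u)\subseteq\st(w)$, while $v\notin\lk(w)$. Thus a class consists either of
minimal vertices with a common link or of dominant vertices with a common star.
It also follows that the star of a dominant vertex is closed upwards under $\le$.

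Fix a total order $\prec$ on $V$ in which the classes are intervals and which extends
the partial order on classes. For dominant $w$ put
\[
I_w=\{v: v\prec w,\ v\le_t w\},\qquad\text{so that }\ \nu=\sum_w|I_w|.
\]
Elements of $V^\pm=V\cup V^{-1}$ are \emph{letters}. Two letters are adjacent if their
vertices are.

\subsection{Partitions and blowups}
We follow \cite{CSV}, with the notion of adjacency as amended in \cite[\S2.3]{BCV}.
A ($\G$-Whitehead) \emph{partition} $\WP$ \emph{based at} $m\in V$ divides
$V^\pm\setminus\lk(m)^\pm$ into two \emph{sides}, each with at least two letters, so
that $m$ and $m^{-1}$ are separated and adjacent letters are not. Either side $P$
determines $\WP$, and $\overline P$ denotes the other side. We put $\lk(\WP)=\lk(m)$.
We say $\WP$ \emph{splits} $v$ if it separates $v$ from $v^{-1}$. In that case
$v\le_f m$, and $v$ is a base of $\WP$ exactly when $\lk(v)=\lk(m)$.

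A \emph{label} is a partition or a vertex; a vertex is its own base and splits only
itself. Adjacency, dominance, $\lk^+$, $\le$ and $\le_f$ are defined for labels by
using any base. Two partitions are \emph{compatible} if they are adjacent or have
disjoint sides.

Let $\Pi$ be a set of pairwise compatible partitions. A \emph{region} is a choice of
one side of each, such that the chosen sides of non-adjacent partitions intersect.
The \emph{blowup} $\Sa^\Pi$ is a cube complex whose vertices are the regions. We
describe its edges, and at the same time give each half-edge a \emph{direction},
which is a set of letters.
\begin{itemize}
\item[(E1)] If a region $r$ includes every side containing the letter
$a=v^{\pm1}$, there is a half-edge at $r$ with label $v$ and direction $\{a\}$. The
other end of the edge, with direction $\{a^{-1}\}$, is found by switching all
partitions that split $v$.
\item[(E2)] If switching $\WP$ in $r$ gives a region, the two are joined by an edge
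with label $\WP$. This happens exactly when, for each $\WQ\neq\WP$ not adjacent to
$\WP$, the side of $\WQ$ in $r$ contains a side of $\WP$. The direction at $r$ is the
side of $\WP$ \emph{not} in $r$.
\end{itemize}
Half-edges at a vertex span a cube exactly when their labels are pairwise adjacent.
For each label choose a base $m$, and orient its edges so that the initial direction
contains $m^{-1}$. The Salvetti complex is $\Sa_\G=\Sa^\emptyset$.

\begin{theorem}[{\cite[Lemma 3.4, Theorems 3.14, 4.6, 4.11, 4.12]{CSV}}]
\label{thm:CSV}\leavevmode
\begin{enumerate}
\item If $P,Q$ are disjoint sides of non-adjacent partitions, then
$P\subseteq\overline Q$.
\item $\Sa^\Pi$ is connected and locally CAT(0). The edges with label
$A\in V\cup\Pi$ are those dual to a single hyperplane $H_A$.
\item Collapsing $H_\WP$ is a homotopy equivalence
$\Sa^\Pi\to\Sa^{\Pi\setminus\{\WP\}}$.
\item If $\WP\in\Pi$ is based at $m$, there is an isomorphism of $\Sa^\Pi$ with a
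blowup $\Sa^\Omega$ taking the hyperplanes labeled by
$(\Pi\setminus\{\WP\})\cup\{m\}$ to those labeled by $\Omega$.
\end{enumerate}
\end{theorem}

We write $c\colon\Sa^\Pi\to\Sa_\G$ for the collapse of all the $H_\WP$. A
\emph{marking} is any homotopy equivalence $h\colon\Sa^\Pi\to\Sa_\G$. It determines
an action of $\AG$ on the universal cover.

\subsection{Untwisted outer space}
By \cite{Lau,Ser}, $\Out(\AG)$ is generated by graph automorphisms, inversions,
partial conjugations, and the maps $u\mapsto uv$ for $u\le v$, $u\ne v$. These last
are \emph{folds} if $u\le_f v$ and \emph{twists} if $u\le_t v$. Let $U^0$ be generated
by the inversions, partial conjugations and folds. With the graph automorphisms it
generates the \emph{untwisted subgroup}.

Day \cite[\S3]{Day} showed that the kernel of $\Out(\AG)\to\GL(\Z^V)$ is generated by
partial conjugations and the maps $u\mapsto u[v,v']$ with $u,v,v'$ distinct and
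$u\le v,v'$. If $[v,v']\ne1$, such a map is a commutator of folds. So this kernel lies
in $U^0$.

A marking $h$ is \emph{untwisted} if $hc^{-1}$ lies in the untwisted subgroup. This
does not depend on how the complex is identified with a blowup
\cite[Corollary 4.13]{CSV}. A point of $\SG$ is a blowup with an untwisted marking
and a \emph{weight} $\ell_A>0$ for each hyperplane, up to cubical isomorphisms
preserving the weights and the homotopy class of the marking. The weights range over
an open cone, of dimension bounded in terms of $\G$. The cones are glued by letting
weights tend to zero, whenever collapsing the corresponding hyperplanes is a homotopy
equivalence to another blowup. We do not normalize the total weight; doing so would
only remove a factor $\R_{>0}$.

\begin{theorem}[\cite{CSV}]\label{thm:Sigma}
The space $\SG$ is contractible.
\end{theorem}

\subsection{Outer space}\label{sec:defOG}
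A parallelotope structure $g$ on a blowup assigns a constant Euclidean metric to each
cube, compatibly with faces. It is \emph{allowable} \cite[\S5.1]{BCV} if the following
hold.
\begin{itemize}
\item[(A1)] Let a maximal cube have edge vectors $e_i$, whose labels have bases
$v_i$, and let $K_i=\operatorname{span}\{e_k:v_i\le_t v_k\}$. Then the orthogonal
complements of $K_i\cap K_j$ in $K_i$ and in $K_j$ are perpendicular. Equivalently,
the orthogonal projections onto the $K_i$ commute.
\item[(A2)] If $w$ is dominant and $B$ is adjacent to $w$, the angle in a square
between an oriented $B$-edge and an oriented edge with label based at $w$ depends
only on $B$ and $w$.
\end{itemize}
A point of $\OG$ is a locally CAT(0) space isometric to a blowup with an allowable
structure, together with an arbitrary marking. Two of these are identified if their
universal covers are equivariantly isometric, whether or not cubes go to cubes. The
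group $\Out(\AG)$ acts by changing the marking.

The space $\OG$ has the equivariant Gromov--Hausdorff topology. This is not spelled
out in \cite{BCV}, so we give the definition we use (compare \cite{Fuk}, and see
Remark~\ref{rem:topology}). An \emph{$\epsilon$-approximation} between universal covers
is an equivariant map $f$, not necessarily continuous, with $\epsilon$-dense image and
with $|d(fx,fy)-d(x,y)|\le\epsilon$ whenever either distance is at most $1/\epsilon$.
The sets of points admitting an $\epsilon$-approximation to a given point form a
neighborhood basis there. Subdividing geodesics shows that $f$ is a quasi-isometry
whose multiplicative constant tends to $1$ as $\epsilon\to0$.

This topology is Hausdorff. Indeed, let $f_n\colon Y\to Y'$ be
$\epsilon_n$-approximations with $\epsilon_n\to0$. Fix $x\in Y$ and choose
$\gamma_n\in\AG$ so that $\gamma_nf_n(x)$ stays bounded. The elements
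$\gamma_nv\gamma_n^{-1}$, $v\in V$, move these points a bounded distance, so after
passing to a subsequence they do not depend on $n$. Then $\gamma_1^{-1}\gamma_n$ is
central, and the maps $\gamma_1^{-1}\gamma_nf_n$ subconverge to an equivariant
isometry.

\section{Combinatorial structure of blowups}\label{sec:blowups}

Fix a weighted blowup $X=\Sa^\Pi$. Let $dx_A$ be the closed $1$-form, constant on each
cube, with value $1$ on $A$-edges and $0$ on all other edges. For dominant $w$ put
\[
\theta_w=\sum\ell_A\,dx_A,\qquad \lambda_w=\sum\ell_A,\qquad
d\tau_w=\theta_w/\lambda_w,
\]
where both sums run over the labels based at $w$.

\subsection{Directions}

\begin{lemma}\label{lem:directions}\leavevmode
\begin{enumerate}
\item If distinct half-edges at a vertex have directions $S,S'$ and non-adjacent
labels $A,A'$, then $S$ is disjoint from $S'\cup\lk(A')^\pm$.
\item Let $\mathcal S$ be a region, or the set of sides containing a letter $a$. Every
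region is joined to a region containing $\mathcal S$ by an edge path that leaves each
vertex in a direction belonging to $\mathcal S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If both labels are partitions, the other three pairs of sides occur in regions.
So $S\cap S'=\emptyset$, and Theorem~\ref{thm:CSV}(1) applies. If $S$ is a singleton,
the claim is immediate from (E1). If $S$ is a side and $S'=\{a\}$, then
$a\in\overline S$, so no letter adjacent to $a$ is in $S$.

(2) Given a region $r$, choose $S\in\mathcal S\setminus r$ maximal under inclusion. If
switching to $S$ did not give a region, $r$ would include a side $Q$, disjoint from
$S$, of another non-adjacent partition. Then
$S\subsetneq\overline Q\in\mathcal S\setminus r$, a contradiction. So we can switch,
and repeat.
\end{proof}

A path as in (2) for the letter $a$, followed by the edge with direction $\{a\}$, will
be called a \emph{path toward $a$}. It leaves each vertex in a direction containing
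$a$.

\begin{lemma}\label{lem:basics}\leavevmode
\begin{enumerate}
\item Bases of the labels of a maximal cube, one for each label, form a maximal clique
of $\G$.
\item $X$ has no free faces.
\item $c_*\pi_1(H_A)=\langle\lk(A)\rangle$.
\item Every $v$-edge lies on an edge loop $\chi_v$, a \emph{characteristic cycle},
which uses each label that splits $v$ once and uses no other label.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $u$ is adjacent to all labels of a cube, then by Lemma~\ref{lem:directions}(1)
the first edge of a path toward $u$ spans a larger cube with it.

(2) Let $e$ be a half-edge with label based at $m$, and let $a=m^{\pm1}$ lie in its
direction. Let $e'$ begin a path toward $a^{-1}$ from the same vertex. Then $e'\ne e$,
and its label $B$ is not adjacent to $m$. By Lemma~\ref{lem:directions}(1), $B$ splits
$m$, so $\lk(m)\subseteq\lk(B)$. Thus a cube that spans a product with $e$ also spans
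one with $e'$.

(3) Let $\partial$ be the copy of $H_A$ at one end of its carrier. Its vertices are the
regions with prescribed sides of the partitions not adjacent to $A$. Its edges are the
edges at these vertices with labels adjacent to $A$. So
$c_*\pi_1(\partial)\subseteq\langle\lk(A)\rangle$. By Lemma~\ref{lem:directions}, any
two vertices of $\partial$ are joined in $\partial$ by edges labeled by partitions, and
a path from $\partial$ toward $u\in\lk(A)$ stays in $\partial$. This gives the other
inclusion.

(4) Join the ends of the edge by Lemma~\ref{lem:directions}(2).
\end{proof}

Since $c(\chi_v)=v$, the classes $[dx_v]$ form the basis of $H^1(X)$ dual to the
$[\chi_v]$, and
\begin{equation}\label{eq:split}
[dx_A]=\sum_{v\text{ split by }A}\pm[dx_v].
\end{equation}
The sign is $+$ at the base used to orient $A$. By \eqref{eq:dom}, all the other $v$ in
the sum are minimal.

\subsection{The torus of a dominant class}
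Fix a class $C$ of dominant vertices, with common star $\st(C)$. Put
$W=(V\setminus\st(C))^\pm$ and $T=(\R/\Z)^C$, and let $\Pi_0\subseteq\Pi$ consist of the
partitions not based in $C$. A label not based in $C$ is either adjacent to all of $C$
or has its bases outside $\st(C)$. In the second case we call it \emph{remote}.

By \eqref{eq:dom} a remote partition splits no vertex of $C$. So one of its sides
contains $C^\pm$, and the other, its \emph{far side}, lies in $W$. The \emph{far set} of
a remote half-edge is the far side of its label if that is a partition, and its
direction otherwise. A \emph{position function} is a map $p\colon W\to T$ that agrees on
adjacent letters and is constant on far sides. We write $p(e)$ for its value on the far
set of $e$. A far set contains a base of its label or the inverse of one, so
\begin{equation}\label{eq:far}
\text{$p$ agrees on two far sets if they meet or their labels are adjacent.}
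\end{equation}

The weighted blowup $X$ determines a position function. For $w\in C$, the partitions
based at $w$ are nested. They cut $W$ into pieces $W_0,\dots,W_k$, the $i$th partition
having $\{w\}\cup W_0\cup\dots\cup W_{i-1}$ as a side. Divide the $w$th circle of $T$
into arcs proportional to the weights, labeled in cyclic order by these $k$ partitions
and by $w$. The $w$th coordinate of $p$ sends $W_0,\dots,W_k$ to the initial points of
these arcs. Compatibility says that every far side lies in a single piece.

Conversely, every position function arises in this way from a weighted blowup with the
same $\Pi_0$: take as pieces the level sets of each coordinate, in cyclic order. (If
$W=\emptyset$, no partition is based in $C$, and each circle is a single arc.)

Let $Z\subset\Sa^{\Pi_0}$ consist of the cubes with no label in $C$. Let $Z_0\subset Z$
consist of the cubes with no remote label whose vertices include no far side. An edge of
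$Z$ that is not remote and has one end in $Z_0$ lies in $Z_0$, since no remote partition
splits a vertex of $\st(C)$.

\begin{lemma}\label{lem:torus}
The complex $X$ consists of a subcomplex $N_C=Z_0\times T$ together with one copy of each
open cube of $Z\setminus Z_0$. These cubes are attached to one another as in $Z$. A face
$\cq'\subset Z_0$ of such a cube $\cq$ is attached along $\cq'\times\{p(e)\}$, where $e$
is any remote half-edge of $\cq$ at a vertex of $\cq'$.
\end{lemma}

\begin{proof}
Choosing pairwise intersecting sides in a nest amounts to choosing a piece. So a region
of $\Pi$ is a pair $(r,\tau)$, where $r$ is a region of $\Pi_0$ and $\tau$ is a vertex of
$T$ equal to the value of $p$ on every far side in $r$. If $r\in Z_0$ then $\tau$ is
arbitrary. Otherwise there is exactly one choice, by \eqref{eq:far}.

By (E1) and (E2), the half-edges at $(r,\tau)$ are the following: those of $T$, if
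$r\in Z_0$; those of $Z$ at $r$ that are not remote; and the remote ones at $r$ with
$p(e)=\tau$. If $r\notin Z_0$, the last condition is automatic by \eqref{eq:far}. This
identifies the $1$-skeleton, and the cubes are determined by adjacency of labels.
\end{proof}

We also write $N_w=N_C$ for $w\in C$. It is fibered by \emph{$w$-circles}, and
$d\tau=(d\tau_w)_{w\in C}$ is the differential of the projection $N_C\to T$, extended by
zero.

Say that a label $A$ is \emph{below} $C$ if $C\subseteq\lk^+(A)$. Then $A$ is adjacent to
no remote label and has its bases in $\st(C)$. By (E1) and (E2), the ends of an $A$-edge
include no far side. Hence
\begin{equation}\label{eq:below}
\text{if $w\in\lk^+(A)$ or $A$ is based at $w$, every cube with an $A$-edge lies in
$N_w$.}
\end{equation}

The next lemma is the only place where we change a cube structure.

\begin{lemma}[Shearing]\label{lem:shear}
Let $\mu\in\GL(\Z^C)$ and $\eta=\sum s_A\,dx_A$, where $s_A\in\R^C$ and $A$ runs over the
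labels below $C$. Suppose that $\eta(\chi_v)\in\Z^C$ for all $v\in\st(C)\setminus C$.
Then there are a weighted blowup $X'$ with the same $\Pi_0$ and a piecewise affine
homeomorphism $F\colon X\to X'$ such that
\[
F^*d\tau'=\mu\,d\tau+\eta,\qquad F^*dx_A=dx_A\ \text{ for all $A$ not based in $C$}.
\]
\end{lemma}

\begin{proof}
For a partition $\WP$ below $C$, let $P^+$ be the side chosen at the terminal vertices of
$\WP$-edges. For a vertex $r$ of $Z_0$ and a letter $a\in W$, define points of $T$ by
\[
\varphi(r)=\sum_{\WP:\ P^+\in r}s_\WP,\qquad
p_\eta(a)=\sum_{\WP:\ a\in P^+}s_\WP .
\]
The increment of $\varphi$ along an edge equals the integral of $\eta$ if the label is a
partition, and differs from it by $\eta(\chi_v)\in\Z^C$ if the label is $v$. So $\varphi$
extends to a map $Z_0\to T$ with $d\varphi=\eta$.

Let $\WP$ be below $C$. Its link misses $W$, so adjacent letters of $W$ lie on the same
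side of $\WP$. A remote partition is not adjacent to $\WP$, so it has a side contained in
a side of $\WP$. This must be its far side, because $C\subseteq\lk(\WP)$. Thus $p_\eta$ is
a position function. Moreover, if $e$ is a remote half-edge at $r$, then $r$ includes the
side of $\WP$ containing the far set of $e$. So $\varphi(r)=p_\eta(e)$. A face $\cq'$ as
in Lemma~\ref{lem:torus} has no label below $C$, so $\varphi=p_\eta(e)$ on all of $\cq'$.

Let $X'$ be a weighted blowup with position function $\mu p+p_\eta$. Define
$F(z,\tau)=(z,\mu\tau+\varphi(z))$ on $Z_0\times T$, and let $F$ be the identity on
$Z\setminus Z_0$. We have just checked that $F$ respects the attaching maps of
Lemma~\ref{lem:torus}. The formulas hold on $N_C$ by construction, and on the remaining
cubes because $d\tau$ and $\eta$ vanish there.
\end{proof}

\section{Markings and hyperplanes}\label{sec:markings}

A marking $h$ identifies $H_1(X)$ with $\Z^V$, so a closed form $\alpha$ has a
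\emph{period} $\alpha(u)$ for each $u\in V$. Periods detect whether a marking is
untwisted, and this spares us from computing the effect of a shear on $\pi_1$.

\begin{definition}
A marking is \emph{triangular} if $dx_A(u)=0$ unless $u\le A$, and \emph{adapted} if
$dx_A(u)=0$ unless $u\le_f A$.
\end{definition}

For minimal $A$ the two conditions are the same. By \eqref{eq:split} it suffices to check
either one for $A\in V$, so each is a condition on the support of the matrix $(dx_v(u))$
of $ch^{-1}$. The matrices in $\GL(\Z^V)$ with either support form a group. They are
block triangular with respect to the classes, so their diagonal blocks are invertible
over $\Z$.

\begin{lemma}\label{lem:markings}\leavevmode
\begin{enumerate}
\item After relabeling the blowup by a graph automorphism, any marking becomes triangular
and any untwisted marking becomes adapted.
\item An adapted marking is untwisted. Under such a marking the stabilizers of the lifts
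of $H_A$ are the conjugates of $\langle\lk(A)\rangle$, and for dominant $w$ the
$w$-circles represent conjugates of $w^{\pm1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Conjugation by a graph automorphism permutes the generators of each other type, and
these have matrices of the required shape.

(2) By row reduction, the matrix of $hc^{-1}$ is that of a product of folds and inversions.
By Day's theorem, $hc^{-1}\in U^0$. The remaining assertions hold for $h=c$, so it suffices
to see that the generators of $U^0$ preserve $\langle\lk(v)\rangle$ and $\langle w\rangle$
up to conjugacy. This is clear for inversions. For a fold $u\mapsto uu'$, the vertex $u$ is
minimal, and $u\in\lk(v)$ implies $u'\in\lk(v)$. A partial conjugation by $x$ preserves
$\langle\lk(v)\rangle$ if $x\in\st(v)$. Otherwise $\lk(v)\setminus\st(x)$ lies in the
component of $v$ in $\G\setminus\st(x)$, so $\langle\lk(v)\rangle$ is fixed or conjugated
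as a whole.
\end{proof}

We always represent points of $\SG$ by adapted markings. The link of a hyperplane can then
be read from the image of its stabilizer in $\Z^V$. So it does not depend on the
representative, and it is unchanged when other hyperplanes are collapsed.

\section{Parallelotope structures}\label{sec:metrics}

For a minimal label $A$ of a weighted blowup, put $\xi_A=\ell_A\,dx_A$.

\begin{lemma}\label{lem:squares}
The allowable structures on a blowup are exactly those of the form
\begin{equation}\label{eq:g}
g=\sum_{A\text{ minimal}}\xi_A^2+\sum_{w\text{ dominant}}\zeta_w^2
\end{equation}
for some weights, where $\zeta_w-\theta_w$ is a linear combination of the $\xi_A$ with $A$
based in $I_w$ and the $\theta_u$ with $u\in I_w$.
\end{lemma}

\begin{proof}
Use the notation of (A1). The $v_i$ form a maximal clique, which therefore contains every
$\lk^+(v_i)$. If $g$ is given by \eqref{eq:g}, the forms that do not vanish on the cube are
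an orthonormal coframe, and each $K_i$ is spanned by part of the dual frame. This gives
(A1). The unit vector $\partial_w$ along an edge based at $w$ has constant coordinates
$(\xi,\zeta)$, which gives (A2).

Conversely, let $g$ be allowable. Apply Gram--Schmidt to the $e_i$ in $\prec$-decreasing
order, obtaining vectors $b_i$. Let $U$ be the span of the edges whose classes come after
that of $v_i$. It is a sum of subspaces $K_j$, so by (A1) the projections onto $U$ and
$K_i$ commute. Hence the component of any vector of $K_i$ orthogonal to $U$ lies in $K_i$.
The edges in the class of $v_i$ lie in $K_i$, so $b_i\in K_i$. Therefore
$\{b_k:v_i\le_t v_k\}$ is the Gram--Schmidt basis of $K_i$, and
\[
e_i=\ell_i\Big(b_i+\sum_{k:\ v_i\in I_{v_k}}s_{ik}b_k\Big),\qquad \ell_i>0 .
\]
The $s_{ik}$ and $\ell_i/|e_i|$ are determined by the angles between the edges spanning
$K_i$. By (A2) they depend only on the label of $e_i$ and not on the cube, and for dominant
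$v_i$ they depend only on $v_i$. Take the $\ell_i$ as weights. The coframe dual to $(b_i)$
then gives \eqref{eq:g}.
\end{proof}

The structure is \emph{rectilinear} if $\zeta_w=\theta_w$ for all $w$. Let $Y$ be the
universal cover of $(X,g)$. A \emph{leaf} with label $A$ is a level set of $x_A\in(0,1)$ in
the open carrier of a lift of $H_A$. It separates $Y$ into two components and is disjoint
from its other translates.

\begin{lemma}\label{lem:geometry}
Let $g$ be allowable and let the marking be adapted.
\begin{enumerate}
\item $Y$ is CAT(0), and every geodesic segment extends to a line.
\item If $A$ is minimal or $g$ is rectilinear, each carrier with label $A$ is, in its path
metric, a product $H\times[0,\ell_A]$ with leaves $H\times\{s\}$. Such a leaf is convex, and
contains every geodesic that shares a segment with it.
\item For dominant $w$, the axes of the conjugates of $w$ are exactly the lifts of the
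$w$-circles of $N_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coordinates $(\xi_A,\theta_w)$ embed the tangent cone at a vertex in a vector
space, as a union of orthants. By \eqref{eq:below}, if a point of the cone has a nonzero
coordinate based in $I_w$, then the whole line through it in the $w$-direction lies in the
cone. So adding a multiple of that coordinate to $\theta_w$ preserves the cone. The map
$(\xi,\theta)\mapsto(\xi,\zeta)$ is a product of such operations. It is therefore an
isometry from the cone with the metric $g$ to the same cone with its rectilinear metric,
which is CAT(0). Now apply the link condition and the absence of free faces
\cite[II.5.2, II.5.10]{BH}.

(2) The rectilinear case is clear. If $A$ is minimal, the unit normal to the leaves is
$e_A/\ell_A$ plus a constant combination of the $\partial_w$, $w\in\lk^+(A)$, where $e_A$
is the edge vector. By \eqref{eq:below}, rotating the $w$-circles preserves the carrier and
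each leaf, and it preserves $g$. So the normal flow gives the product structure. The other
assertions follow because $x_A$ is affine along geodesics in the open carrier.

(3) Integrating $(\xi,\zeta)$ gives a map from $Y$ to a Euclidean space that is isometric on
cubes. It sends a lift of a $w$-circle to a straight line. So this lift is an axis of a
conjugate $\gamma$ of $w$, and so are the other lifts in the same component $\widetilde N$
of the preimage of $N_w$. Each crosses a bi-infinite sequence of disjoint hyperplanes
labeled $w$, all contained in $\widetilde N$. Any axis of $\gamma$ must cross them too. So
it meets $\widetilde N$, and it is one of these lifts.
\end{proof}

\begin{lemma}\label{lem:line}
In the same setting, let $H$ be a leaf with minimal label $A$, let $u\notin\lk(A)$, and let
$\Lambda$ be a conjugate of $\langle\lk(u)\rangle$. A geodesic line that meets $H$ and stays
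within bounded distance of a $\Lambda$-orbit is contained in $H$.
\end{lemma}

\begin{proof}
The group $\Lambda$ preserves a hyperplane labeled $u$. This lies in one of the closed
half-spaces bounded by $H$, so the line stays within bounded distance of that half-space. If
the line is not contained in $H$, it crosses $H$ transversely at a single point. By convexity
its distance from $H$ then tends to infinity on both sides of $H$, a contradiction.
\end{proof}

\section{Outer space as a product}\label{sec:OG}

\subsection{Definition of the map $\Phi$}
Given a marked weighted blowup and $v\in V$, define
\[
\omega_v=\sum_{A:\ \lk(A)=\lk(v)}dx_A(v)\,\ell_A\,dx_A .
\]
This does not depend on the orientations. If the marking is adapted and $w$ is dominant,
then $\omega_w=\pm\theta_w$, with the sign that makes $\omega_w(w)=\lambda_w$.

\begin{definition}
For $\sigma=(X,\ell,h)\in\SG$ and $t=(t_{vw})_{v\in I_w}\in\R^\nu$, let
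$\Phi(\sigma,t)=(X,g_t,h)$, where
\[
g_t=\sum_{A\text{ minimal}}\xi_A^2+\sum_{w\text{ dominant}}\zeta_w^2,
\qquad
\zeta_w=\omega_w+\sum_{v\in I_w}t_{vw}\,\omega_v .
\]
\end{definition}

Up to the signs of the $\zeta_w$ this has the form \eqref{eq:g}, so it is a point of $\OG$
by Lemmas~\ref{lem:squares} and \ref{lem:geometry}. By the last paragraph of
Section~\ref{sec:markings}, it does not depend on the representative of $\sigma$.

The period $\omega_v(u)$ vanishes unless $u\le_f v$. On the set $V_L$ of vertices with a
given link $L$, the period matrix is
\begin{equation}\label{eq:gram}
\omega_v(u)=\sum_{A:\ \lk(A)=L}\ell_A\,dx_A(v)\,dx_A(u),\qquad u,v\in V_L .
\end{equation}
Each term is positive semidefinite, and the terms with $A\in V_L$ add up to a matrix of
determinant $\prod_{v\in V_L}\ell_v$. So \eqref{eq:gram} has at least this determinant. (For
minimal vertices this needs only a triangular marking.) The set $I_w$ is a union of sets
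$V_L$, and $\omega_w$ vanishes on it. Therefore
\begin{equation}\label{eq:system}
\zeta_w(u)=\sum_{v\in I_w}t_{vw}\,\omega_v(u)\quad(u\in I_w),
\qquad
\det\big(\omega_v(u)\big)_{u,v\in I_w}\ge\prod_{v\in I_w}\ell_v>0 .
\end{equation}

\begin{proposition}\label{prop:continuous}
The map $\Phi$ is continuous.
\end{proposition}

\begin{proof}
The formula for $g_t$ is polynomial in $(\ell,t)$ and compatible with collapses. So it
suffices to prove the following. Let $X\to X'$ be a marking-preserving collapse, possibly
trivial, and let allowable structures $g_n$ on $X$ converge on each cube to the pullback of
an allowable structure $g'$ on $X'$. Then the lifted collapse $f\colon(Y,d_n)\to(Y',d')$ is
an $\epsilon_n$-approximation with $\epsilon_n\to0$.

Fix $R$. The preimage of the $(R+1)$-ball about $f(x)$ meets a bounded number of cubes, and
cubes are convex. So, until it leaves this preimage, a $d_n$-geodesic from $x$ consists of
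boundedly many straight segments, and $f$ changes its length by $o(1)$. If its length is at
most $R$ and $n$ is large, it never leaves. Thus $d'(fx,fy)\le d_n(x,y)+o(1)$ when
$d_n(x,y)\le R$.

Conversely, a geodesic of length at most $R$ from $fx$ to $fy$ consists of boundedly many
segments. Lift these, and join the lifts to each other and to $x$ and $y$ inside fibers of
$f$. The fibers are connected and have $d_n$-diameter $o(1)$. So
$d_n(x,y)\le d'(fx,fy)+o(1)$.
\end{proof}

\subsection{Surjectivity}

\begin{proposition}\label{prop:onto}
The map $\Phi$ is surjective.
\end{proposition}

\begin{proof}
Represent a point of $\OG$ by $(X,g,h)$, with $g$ as in \eqref{eq:g} and $h$ triangular. By
\eqref{eq:split}, for any triangular marking and any label $A$ based at a dominant $w$,
\begin{equation}\label{eq:same}
dx_A(u)=d\tau_w(u)\quad\text{unless $u\le_f w$ and $u\ne w$}.
\end{equation}

\emph{The linear system.} Put $\beta_v=\omega_v$ for minimal $v$ and $\beta_w=\zeta_w$ for
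dominant $w$. Then $\beta_v(u)=0$ unless $u\le v$. The diagonal block of this period matrix
at a minimal class is invertible by \eqref{eq:gram}. At a dominant class $C$ it is an
invertible triangular matrix times $(d\tau_w(u))_{u,w\in C}=(dx_w(u))_{u,w\in C}$, so it is
invertible too.

For such a class $C$, let $I_C=\{v:\st(v)\subseteq\st(C)\}$, which is a union of classes. Let
$E_C$ be the span of the $\beta_v$ with $v\in I_C$. Taking periods on $I_C$ is then an
isomorphism $E_C\to\R^{I_C}$. For $w\in C$, define $\alpha_w\in E_C$ by
$\alpha_w(u)=\delta_{uw}$ for $u\in I_C$. Since elements of $E_C$ vanish on $u$ unless
$u\le w$,
\begin{equation}\label{eq:alpha}
\alpha_w(w)=1,\qquad \alpha_w(u)=0\ \text{ unless }u\le_f w .
\end{equation}

\emph{The new cube structure.} Write $(\alpha_w)_{w\in C}=\mu\,d\tau+\eta$, where $\mu$ is a
real matrix and $\eta$ involves only labels below $C$. Let $v\in\st(C)$. The class
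$h_*[\chi_v]$ lies in $\Z^{\st(C)}$, because $\st(C)$ is closed upwards. By
\eqref{eq:alpha}, $\alpha_w(\chi_v)$ is its $w$th coordinate. For $v\in C$ we have
$\eta(\chi_v)=0$, so $\mu$ is a diagonal block of $hc^{-1}$ and lies in $\GL(\Z^C)$. For
$v\notin C$ we have $d\tau(\chi_v)=0$, so $\eta(\chi_v)\in\Z^C$.

Lemma~\ref{lem:shear} now gives a new blowup structure on $X$ in which $d\tau_w=\alpha_w$ for
$w\in C$. The labels not based in $C$ keep their forms and weights. By \eqref{eq:split} and
\eqref{eq:alpha} the marking is still triangular, and by \eqref{eq:same} the labels based in
$C$ now satisfy the condition for an adapted marking.

Do this for all dominant classes, in $\prec$-decreasing order. The $\alpha_w$ still to be
treated involve only labels that have not been changed, so the argument applies at each step.
At the end the marking is adapted, $d\tau_w=\alpha_w$ for every dominant $w$, and the $\xi_A$
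and the $\omega_v$ with $v$ minimal are as before.

\emph{Completing squares.} The $\omega_v$ with $v\in I_C$ minimal and the $\alpha_u$ with
$u\in I_C$ dominant are independent, so they form a basis of $E_C$. Expand the $\zeta_w$,
$w\in C$, in this basis. The coefficients of the $\alpha_u$, $u\in C$, form the invertible
matrix $(\zeta_w(u))_{u,w\in C}$. Applying an orthogonal matrix to $(\zeta_w)_{w\in C}$ does
not change $g$, so we may arrange that
\[
\zeta_w=\lambda'_w\alpha_w+(\text{a combination of basis elements indexed by }I_w),
\qquad\lambda'_w>0 .
\]
Rescale the weights of the labels based at $w$ to have sum $\lambda'_w$. Then
$\omega_w=\lambda'_w\alpha_w$, and $g=g_t$ for some $t$. The weighted blowup lies in $\SG$ by
Lemma~\ref{lem:markings}(2).
\end{proof}

\subsection{Injectivity}

\begin{proposition}\label{prop:into}
The map $\Phi$ is injective.
\end{proposition}

\begin{proof}
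Suppose $\Phi(\sigma,t)=\Phi(\sigma',t')$. Identify the universal covers by an equivariant
isometry, so that one space $Y$ has two cube structures. Primes refer to the second. Call a
point \emph{generic} if it is interior to a maximal cube of each. Generic points are dense, so
the convex sets $\cq\cap\cq'$ that contain one form a locally finite closed cover of $Y$.
Hence forms that agree at generic points have the same periods, and parallelotope structures
that agree there define the same path metric.

\emph{Dominant vertices.} By Lemma~\ref{lem:geometry}(3), the preimage of $N_w$ is the same
for both structures, and so is the direction in which the conjugates of $w$ translate. Off
this preimage $\zeta_w=0$. At a generic point of it, $\zeta_w$ is dual to the vector obtained
from the direction of $w$ by applying Gram--Schmidt, in $\prec$-decreasing order, to the
directions of $\{w\}\cup\lk^+(w)$. So $\zeta_w=\zeta'_w$.

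\emph{Minimal vertices.} Let $H$ be a leaf of the first structure through a generic point $x$,
with minimal label $A$. By Lemma~\ref{lem:basics}(1), the cube of the second structure at $x$
has a label $B$ with base $u\notin\lk(A)$. If $u$ were dominant, $x$ would lie over $N_u$,
which contains no $A$-edge. So $B$ is minimal. The $B$-leaf $J$ through $x$ is a union of
lines through $x$ (or is just $x$), so $J\subseteq H$ by Lemma~\ref{lem:line}. Both have
codimension one at $x$, so $J=H$ by Lemma~\ref{lem:geometry}(2).

Comparing stabilizers gives $\lk(A)=\lk(B)$. Orient the two labels alike. Then
$\xi_A=\xi'_B$ at $x$, both being the unit conormal of $H$. Also $dx_A(v)=dx'_B(v)$ for all
$v$, since both count with sign the translates of $H$ separating a point from its image under
$v$. The same holds with the structures exchanged. So $\sum\xi_A^2=\sum(\xi'_B)^2$, and
$\omega_v=\omega'_v$ for all minimal $v$.

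Now take the dominant $w$ in increasing order. If $\omega_v=\omega'_v$ for all $v\prec w$, then
\eqref{eq:system} gives $t_{vw}=t'_{vw}$ for $v\in I_w$, and hence $\omega_w=\omega'_w$. Thus
$t=t'$, and the rectilinear metrics $g_0$ and $g'_0$ coincide.

\emph{The cubes.} Give $Y$ this rectilinear metric. At a generic point the two structures have
the same tangent hyperplanes $\ker\xi_A$ and $\ker\omega_w$. By Lemma~\ref{lem:geometry}(2)
they have the same leaves through generic points. So in an open carrier
$H'\times(0,\ell')$ of the second structure, the leaves that are also leaves of the first
fill finitely many open intervals of levels, one for each carrier, with dense union.

Suppose there is more than one interval. Then some leaf $J$ is a boundary component of two
carriers of the first structure, which together fill a neighborhood of $J$. Their labels have
the same link $L$. Exactly two edges leave $J$ at each of its vertices, and their directions
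$S_1,S_2$ do not depend on the vertex. A path from $J$ toward a letter outside $L^\pm$ must
leave $J$. With Lemma~\ref{lem:directions}(1), this gives
\[
S_1\sqcup S_2=V^\pm\setminus L^\pm .
\]
The two sides of a partition are never directions at the same vertex. So $S_1$ and $S_2$ are
singletons, and $V=L\cup\{v\}$ with $v$ central.

By symmetry, the two structures have the same open carriers, except possibly those labeled by
central vertices. A central vertex corresponds to a circle factor with one edge, and the two
structures can differ only in the position of the vertex on this circle. Rotating the circle
is an isometry homotopic to the identity, and it removes the difference. All carriers, and
hence all cubes and weights, now agree. So $\sigma=\sigma'$.
\end{proof}

\subsection{Continuity of the inverse}

\begin{proposition}\label{prop:proper}
If $\Phi(\sigma_n,t_n)$ converges in $\OG$, then $(\sigma_n,t_n)$ has a convergent
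subsequence.
\end{proposition}

\begin{proof}
We pass to subsequences freely and often omit the index $n$. By Proposition~\ref{prop:onto},
the limit is a blowup $X$ with an allowable structure and an adapted marking. Let
$f_n\colon Y_n\to Y$ be $\epsilon_n$-approximations of universal covers, with
$\epsilon_n\to0$. The ratio of the translation lengths of $\gamma\ne1$ in $Y_n$ and in $Y$
tends to $1$, uniformly in $\gamma$. So in $Y_n$ the generators have bounded translation
length, and all nontrivial translation lengths are bounded away from zero. Moreover:
\begin{itemize}
\item[($*$)] if $f_n(x_n)$ is bounded, the elements of $\AG$ that move $x_n$ by at most $R$ lie
in a finite set independent of $n$.
\end{itemize}

Identify $\sigma_n$ with a blowup so that $\sum_{v\in V}\ell_v$ is as large as possible, and
relabel so that its marking $h_n$ is adapted. By Theorem~\ref{thm:CSV}(4), $\ell_A\le\ell_v$
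whenever $A$ is based at $v$. We may assume that the blowup is the same complex $\Sa^\Pi$ for
all $n$.

\emph{Step 1: the weights are bounded above.} The forms $\xi_A$ and $\zeta_w$ have norm at most
$1$, so their periods are bounded. Each $dx_A$ has a nonzero integer period, and
$\zeta_w(w)=\lambda_w$. This bounds all the weights.

It follows that each hyperplane $H_B$ with minimal label has bounded diameter in its path
metric. Indeed, any two of its points are joined by boundedly many segments parallel to edges.
A segment with dominant label lies in a $w$-circle, which has bounded length by
Lemma~\ref{lem:geometry}(3). A segment with minimal label $A$ can be replaced, within $H_B$, by
a segment normal to the $A$-leaves, of length at most $\ell_A$, followed by arcs of $w$-circles
with $w\in\lk^+(A)$.

\emph{Step 2: each $\ell_v$, $v\in V$, is bounded away from zero.} Suppose $\ell_v\to0$. Then
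$\ell_A\to0$ for all $A$ based at $v$. Every other label on a characteristic cycle $\chi_v$ has
link strictly containing $\lk(v)$.

Suppose first that there is no other label. Rotating $\chi_v$ along the $w$-circles,
$w\in\lk^+(v)$, sweeps out a torus whose homology injects. On it the coordinates $(\xi,\zeta)$
are a unipotent change of the rectilinear ones. So it is a flat torus of volume
\[
\Big(\sum_{A\text{ based at }v}\ell_A\Big)\prod_{w\in\lk^+(v)}\lambda_w\ \longrightarrow\ 0 .
\]
By Minkowski's theorem it contains essential loops of length tending to zero, a contradiction.

So other labels occur, and $v$ is minimal by \eqref{eq:dom}. Where an edge of $\chi_v$ based at
$v$ ends, the whole boundary component of its carrier lies in the carrier of the next edge,
because the next label has link containing $\lk(v)$. Crossing the thin carriers normally, we see
that every point of $\chi_v$ is within $o(1)$ of the carrier of a label $B$ with
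$\lk(B)\supsetneq\lk(v)$.

Since both markings are adapted, the homology class $(h_n)_*[\chi_v]$ pairs nontrivially in $X$
with $dx_{v'}$ for some $v'$ with $\lk(v')=\lk(v)$. So the image under $f_n$ of a lift of $\chi_v$
passes within $o(1)$ of a hyperplane of $Y$ labeled $v'$. After translating, we obtain points
$x_n\in Y_n$ on leaves $J_n$ with a fixed label $B$ as above, such that $f_n(x_n)$ converges to a
point $x$ on a leaf $H\subset Y$ labeled $v'$. Let $u$ be a base of $B$. Then
$\lk(v')\subsetneq\lk(u)$, so $u\notin\st(v')$.

If $u$ is dominant, $x_n$ lies on an axis of a conjugate of $u$. By ($*$) we may take this
conjugate to be independent of $n$, and then $x$ lies on one of its axes. So $x$ lies over
$N_u\subset X$. This is impossible, since $N_u$ contains no $v'$-edge.

If $u$ is minimal, the quotient of $J_n$ by its stabilizer has diameter at most some $R$, by
Step~1. The stabilizer is thus generated by elements moving $x_n$ by at most $2R+1$. By ($*$) we
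may take it to be a fixed conjugate $\Lambda$ of $\langle\lk(u)\rangle$. For
$1\ne\gamma\in\Lambda$, choose a line in $J_n$ through $x_n$ and $\gamma x_n$. The images of these
lines subconverge to a line through $x$ and $\gamma x$ that stays within $R$ of $\Lambda x$. By
Lemma~\ref{lem:line}, $\gamma x\in H$. So $\Lambda$ stabilizes $H$, which gives
$\lk(u)\subseteq\lk(v')$, again a contradiction.

\emph{Step 3: $t_n$ is bounded.} For minimal $v$, the form $dx_v=\xi_v/\ell_v$ now has bounded
periods. By \eqref{eq:split} so does $dx_A$ for every minimal $A$, and hence so does $\omega_v$.
Take the dominant $w$ in increasing order. If the $\omega_v$ with $v\prec w$ have bounded periods,
then \eqref{eq:system} and Step~2 bound the $t_{vw}$. Then
$\omega_w=\zeta_w-\sum t_{vw}\omega_v$ has bounded periods as well.

\emph{Step 4: conclusion.} All coefficients in $g_{t_n}$ are bounded, so the edges of $\Sa^\Pi$
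have bounded length. Choose vertices $x_n\in Y_n$ with $f_n(x_n)$ bounded. Using them as base
points, we represent $h_nc^{-1}$ by automorphisms that send each generator to an element moving
$x_n$ a bounded distance. By ($*$) we may assume that $h_n$ is constant up to homotopy. We may
also assume that $t_n$ and the weights converge. By Step~2 only partitions can have limit weight
zero, so by Theorem~\ref{thm:CSV}(3) the limit of $\sigma_n$ exists in $\SG$.
\end{proof}

\subsection{Contractibility of $\OG$}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
By Propositions~\ref{prop:continuous}, \ref{prop:onto} and \ref{prop:into}, $\Phi$ is a
continuous bijection onto a first countable Hausdorff space. Suppose $y_n\to y$ in $\OG$. By
Proposition~\ref{prop:proper}, every subsequence of $\Phi^{-1}(y_n)$ has a convergent
subsequence, and its limit must be $\Phi^{-1}(y)$. So $\Phi^{-1}$ is continuous.
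\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:product} and \ref{thm:Sigma}, $\OG$ is contractible and has finite
dimension $\dim\SG+\nu$.

Suppose an outer automorphism fixes a point $X\in\OG$, with universal cover $Y$, and fix
$x\in Y$. The outer automorphism is represented by conjugation by an isometry $i$ of $Y$
normalizing $\AG$. After composing $i$ with a deck transformation, we have
$d(x,ix)\le\operatorname{diam}X$. Then
\[
d(x,ivi^{-1}x)\le d(x,vx)+2\operatorname{diam}X\qquad\text{for all }v\in V .
\]
This leaves finitely many possibilities for the elements $ivi^{-1}$, so the stabilizer is
finite.
\end{proof}

\begin{remark}\label{rem:topology}
One could instead topologize $\OG$ as a quotient of the space $\mathcal T_\G$ of
\cite[\S6]{BCV}. This gives the same topology. The proof of
Proposition~\ref{prop:continuous} shows that the forgetful map $\mathcal T_\G\to\OG$ is
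continuous, and by Theorem~\ref{thm:product} it has the continuous section
$\Phi(\sigma,t)\mapsto(X,g_t,h)$. It is therefore a quotient map.
\end{remark}

\end{document}
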